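\documentclass[letterpaper]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[british]{babel}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ccd}{ccd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\id}{id}
\newcommand{\coarse}{H_{\mathrm{coarse}}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}

\title{Groups with coarse cohomology in prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20J05, 20J06, 20F65, 51F30}

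\begin{document}
\begin{abstract}
We show that for every set $S$ of positive integers there is a torsion-free group $G$ of type $FP_\infty$ such that $H^n(G,\bbZ G)\neq 0$ exactly when $n\in S$. If $S$ is decidable, then $G$ can be taken to be of type $F_\infty$. We also give an explicit group of type $F_\infty$ with $H^n(G,\bbZ G)\cong\bbZ G$ for every $n\geq 1$. In the lowest non-vanishing degree, we extend Margolis's higher-dimensional Hopf--Freudenthal theorem over fields to all proper coarsely homogeneous metric spaces, with no acyclicity hypothesis. Finally, we answer his question on free resolutions over metric spaces in the form in which it was posed.
\end{abstract}
\maketitle

\section{Introduction}

In this article, we determine the sets of degrees in which the coarse cohomology of a group of type $FP_\infty$ can be non-zero. The coarse cohomology $\coarse^*(X;R)$ of a metric space was introduced by Roe~\cite{Roe}. When $X$ is a countable group $G$ with a proper left-invariant metric, it agrees with $H^*(G,RG)$; see~\cite[Corollary 8.9]{Mar}. We begin with what is known about the lowest non-vanishing degree. Building on work of Farrell~\cite{Far} and Kapovich--Kleiner~\cite{KK}, Margolis generalised the Hopf--Freudenthal theorem on ends as follows:

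\begin{thm}[{\cite[Theorems A and B]{Mar}}]\label{thm:margolis}
Let $\bbF$ be a field and let $n\geq 1$. Let $X$ be either a countable group, or a proper coarsely homogeneous metric space that is coarsely uniformly $(n-1)$-acyclic over $\bbF$. If $\coarse^k(X;\bbF)=0$ for $k<n$, then $\coarse^n(X;\bbF)$ has dimension $0$, $1$ or $\infty$. When the dimension is $1$, $X$ is a coarse $PD_n^\bbF$ space.
\end{thm}

In the Poincar\'e duality case all other degrees vanish. It is natural to ask what can happen in the remaining case, particularly for groups of type $FP_\infty$. The familiar such groups have $H^n(G,\bbZ G)\neq0$ for only finitely many $n$. This holds for all those in Kropholler's class $\mathbf{H}\mathfrak{F}$, since they act properly on finite-dimensional contractible complexes~\cite{KMi}. It also holds for Thompson's group $F$, for which every $H^n(F,\bbZ F)$ is zero~\cite{BG}. We know of no earlier group of type $FP_\infty$ for which infinitely many of these modules are non-zero. Our main result is that every set of positive degrees occurs:

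\begin{thmAlph}[Theorem~\ref{thm:degrees}]\label{thm:A}
Let $S$ be any set of positive integers. There is a torsion-free group $G$ of type $FP_\infty$ such that for every commutative ring $R$:
\begin{enumerate}
\item $H^n(G,RG)=0$ if $n\notin S$;
\item $H^n(G,RG)$ is a free $R$-module of countably infinite rank if $n\in S$.
\end{enumerate}
If $S$ is decidable, then $G$ can be chosen to be of type $F_\infty$.
\end{thmAlph}

Groups arising from different sets are not quasi-isometric. For instance, there is a group of type $F_\infty$ whose coarse cohomology is non-zero precisely in the prime degrees. The simplest form of the construction gives the following:

\begin{thmAlph}[Theorem~\ref{thm:explicit}]\label{thm:B}
There is a torsion-free group $G$ of type $F_\infty$ such that $H^n(G,RG)\cong RG$ as right $RG$-modules, for every $n\geq1$ and every commutative ring $R$.
\end{thmAlph}

We briefly describe the idea. If a group acts on a contractible complex, then a cell whose stabiliser has $F$ as a direct factor contributes nothing to $H^*(G,RG)$. We let $F$ act on the complex of pairwise disjoint parametrised subintervals of $[0,1]$. A family of intervals that leaves a gap is fixed by a copy of $F$, whereas a family that covers $[0,1]$ has trivial stabiliser. Thus exactly one orbit in each dimension is seen by coarse cohomology. To obtain Theorem~\ref{thm:A}, we attach to each covering family of $m$ intervals a bundle over a graph. This bundle contributes to cohomology precisely when the word $a_1^m\cdots a_\ell^m$ is non-trivial in an auxiliary group.

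We next return to the lowest non-vanishing degree. In~\cite[\S12]{Mar}, Margolis raises the problem of removing the acyclicity hypothesis from Theorem~\ref{thm:margolis}, and does so for groups by using equivariance. We remove it for metric spaces:

\begin{thmAlph}[Theorem~\ref{thm:spaces}]\label{thm:C}
Let $\bbF$ be a field, let $n\geq1$, and let $X$ be a proper coarsely homogeneous metric space with $\coarse^k(X;\bbF)=0$ for $k<n$. If $\coarse^n(X;\bbF)$ is non-zero and finite-dimensional, then it is one-dimensional and $X$ is a coarse $PD_n^\bbF$ space.
\end{thmAlph}

This contains both cases of Theorem~\ref{thm:margolis}, and applies for example to every connected locally finite vertex-transitive graph. Our last result answers~\cite[Question 9.7]{Mar}. Here $\ccd_R$ denotes coarse cohomological dimension.

\begin{thmAlph}[Theorem~\ref{thm:free}]\label{thm:D}
If a metric space $X$ is coarsely uniformly $(n-1)$-acyclic over $R$ and $\ccd_R(X)\leq n$, then $X$ has an $n$-dimensional free $R$-resolution of finite height.
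\end{thmAlph}

We should be clear about what is not proved here. The resolution in Theorem~\ref{thm:D} comes from an Eilenberg swindle and is not proper, and we do not decide whether a proper one exists when $X$ is proper. Nor do we settle two deeper problems in this area: whether $H^2(G,\bbZ G)$ is free abelian for every finitely presented group, and whether $\ccd(G)=\cd(G)$ for every countable torsion-free group.

\subsection*{Comparison to earlier work}
Our groups are built from the graph-wreath products of Kropholler--Martino~\cite{KMa}, and we establish their finiteness properties by the method of that paper. The cohomology with group ring coefficients of a graph product of infinite groups over a finite graph was computed by Davis--Okun~\cite{DO}. Proposition~\ref{prop:wreath} is an equivariant relative of their calculation. Complexes of disjoint subintervals have long been used to study Thompson's groups; see~\cite{Bro87}. The auxiliary groups are supplied by theorems of Leary~\cite{Lea} and Sapir~\cite{Sap}.

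The idea of deducing uniform acyclicity from a cap product, used for Theorem~\ref{thm:C}, is due to Margolis~\cite[\S12]{Mar}. What we add is that the required duality map need only be constructed at a single Rips scale, and that this can be done without a group action.

\subsection*{Outline of article}
Section~\ref{sec:prelim} collects background. In Section~\ref{sec:wreath} we compute the cohomology of certain graph-wreath products. We prove Theorem~\ref{thm:B} in Section~\ref{sec:intervals} and Theorem~\ref{thm:A} in Section~\ref{sec:degrees}. Sections~\ref{sec:spaces} and~\ref{sec:free} are independent of these, and contain the proofs of Theorems~\ref{thm:C} and~\ref{thm:D}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $R$ is a non-zero commutative ring with identity and $\bbF$ is a field.

\subsection{Coarse cohomology}\label{sec:coarse}
A map $f$ between metric spaces is \emph{$\Upsilon$-bornologous} if $d(f(x),f(y))\leq\Upsilon(d(x,y))$ for all $x,y$. A metric space $X$ is \emph{coarsely homogeneous} if there is an increasing function $\Upsilon$ with the following property. For all $x,y\in X$ there are $\Upsilon$-bornologous maps $f,g:X\to X$ such that $f(x)=y$ and both $fg$ and $gf$ move points by at most $\Upsilon(0)$.

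Let $P_i$ denote the Rips complex with parameter $i$, and let $N_r(x)$ denote the closed ball of radius $r$. The space $X$ is \emph{coarsely uniformly $m$-acyclic over $R$} if for each $i$ there is a $\lambda\geq i$, and then for each $r$ a $\mu\geq r$, such that
\[\widetilde H_k(P_i(N_r(x));R)\to\widetilde H_k(P_\lambda(N_\mu(x));R)\]
is zero for all $k\leq m$ and $x\in X$.

These properties, coarse cohomology and coarse Poincar\'e duality are all invariant under coarse equivalence. When $X$ is proper, we may therefore pass to a maximal $1$-separated subset and assume that balls are finite. In that case, let $C_k(r)$ be the $\bbF$-vector space spanned by the tuples $(y_0,\dots,y_k)$ of diameter at most $r$, where $r=\infty$ is allowed. For finite $r$, the complex $C_\bullet(r)$ computes the homology of $P_r(X)$. Let $C^k(r)$ be the space of finitely supported functions on the same tuples, with $\delta\beta=\beta\circ\partial$, and let $H^k(r)$ be the resulting cohomology. A chain or cochain \emph{lies in} a subset if that subset contains all entries of all tuples in its support.

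By~\cite[Lemma 7.9]{Mar}, $\coarse^*(X;\bbF)$ is the cohomology of $\varprojlim_rC^\bullet(r)$, the limit being taken over restriction maps. There are Milnor exact sequences
\begin{equation}\label{eqn:milnor}
0\to{\varprojlim}^1H^{k-1}(r)\to\coarse^k(X;\bbF)\to\varprojlim H^k(r)\to0.
\end{equation}
We use the following form of a lemma of Gray~\cite{Gra}, given in~\cite[Proposition A.2]{Mar}: for an inverse sequence of vector spaces of countable dimension, either the Mittag-Leffler condition holds and $\varprojlim^1=0$, or $\varprojlim^1$ has uncountable dimension.

\subsection{Finiteness properties and Thompson's group}
An action on a cell complex is \emph{rigid} if the stabiliser of each cell fixes it pointwise.

\begin{lem}[{\cite[Proposition 1.1]{Bro87}, \cite[Theorem 7.3.1]{Geo}}]\label{lem:brown}
Suppose $G$ acts rigidly on a contractible CW complex with finitely many orbits of cells in each dimension. If every cell stabiliser is of type $FP_\infty$ (resp.\ $F_\infty$), then so is $G$.
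\end{lem}

A \emph{dyadic interval} is an interval $[p,q]\subseteq[0,1]$ where $p<q$ are dyadic rationals. A \emph{Thompson map} is an increasing piecewise linear homeomorphism between dyadic intervals that has finitely many breakpoints, all dyadic, and whose slopes are powers of $2$. There is a Thompson map between any two dyadic intervals~\cite[Lemma 4.2]{CFP}. The group $F$ consists of the Thompson maps from $[0,1]$ to itself. Brown--Geoghegan proved that the torsion-free group $F$ is of type $F_\infty$ and satisfies $H^*(F,\bbZ F)=0$~\cite{BG}.

The next term is borrowed from the $\ell^2$-invisibility of Sauer--Thumann~\cite{ST}.

\begin{defn}
A group $P$ is \emph{invisible} if it is of type $FP_\infty$ and $H^*(P,\bbZ P)=0$.
\end{defn}

\begin{lem}\label{lem:invisible}
Let $P$ be invisible.
\begin{enumerate}
\item If $P\leq G$, then $H^*(P,RG)=0$.
\item If $K$ is of type $FP_\infty$, then $P\times K$ is invisible.
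\item If $G=G_1*_PG_2$ with $G_1$ and $G_2$ of type $FP_\infty$, then
\[H^n(G,RG)\cong\bigoplus_{i=1,2}H^n(G_i,RG_i)\otimes_{RG_i}RG.\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $E_\bullet$ be a resolution of $\bbZ$ by finitely generated free $\bbZ P$-modules. Then $E^\bullet=\Hom_P(E_\bullet,\bbZ P)$ is an exact complex of free abelian groups, so it is contractible over $\bbZ$. The complex $\Hom_P(E_\bullet,RG)$ is a direct sum of copies of $E^\bullet\otimes_\bbZ R$, which proves (1). Part (2) follows from (1) and the Lyndon--Hochschild--Serre spectral sequence. For (3), the Mayer--Vietoris sequence and (1) give $H^n(G,RG)\cong\bigoplus_iH^n(G_i,RG)$, and the cohomology of $G_i$ commutes with direct sums.
\end{proof}

\subsection{Graph products}\label{sec:graphproducts}
Let $L$ be a flag complex. We identify a simplex with its vertex set and count $\emptyset$ as a simplex. The \emph{graph product} $F^L$ is generated by one copy of $F$ for each vertex, subject to the relations that copies at adjacent vertices commute. It is torsion-free, and the copies indexed by a simplex $\sigma$ generate their direct product $F^\sigma$~\cite{Gre}. We use two standard spaces.

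First, let $W$ be a $K(F,1)$ with one vertex and finitely many cells in each dimension. The \emph{polyhedral product} $Z_L$ is the union of the coordinate subcomplexes $W^\sigma$, where $\sigma$ ranges over the simplices of $L$. It is a $K(F^L,1)$; see~\cite{Dav12,KMa}.

Second, the \emph{right-angled building} $\Omega_L$ is the cube complex whose vertices are the cosets $gF^\sigma$. For each coset $gF^\sigma$ and each simplex $\rho\supseteq\sigma$, it has a cube $g[\sigma,\rho]$ of dimension $|\rho|-|\sigma|$, with vertices $gF^\nu$ for $\sigma\subseteq\nu\subseteq\rho$. It is contractible~\cite{Dav98,Mei}.

These facts are often stated for finite $L$. They extend to arbitrary $L$ by taking the directed union over finite full subcomplexes, whose graph products are retracts of $F^L$.

\section{Graph-wreath products}\label{sec:wreath}
\emph{We reduce the construction of groups with given coarse cohomology to the construction of suitable actions on flag complexes.}
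\vspace{.3cm}

\begin{defn}
A rigid action of an invisible group $Q$ on a flag complex $L$ is \emph{admissible} if there are finitely many orbits of simplices in each dimension, and each simplex stabiliser $Q_\rho$ is either trivial or invisible. A simplex with trivial stabiliser is called \emph{visible}.
\end{defn}

The simplices that are not visible form a subcomplex $L'$, and $C_\bullet(L,L')$ is a complex of finitely generated free $\bbZ Q$-modules. We set
\[V^\bullet(L;R)\coloneqq\Hom_Q(C_\bullet(L,L'),RQ).\]
Concretely, $V^\bullet(L;R)$ is the complex of finitely supported simplicial cochains whose supports consist of visible simplices.

\begin{prop}\label{prop:wreath}
Suppose $Q$ acts admissibly on $L$, and let $G=F^L\rtimes Q$, where $Q$ permutes the vertex groups. Then:
\begin{enumerate}
\item $G$ is of type $FP_\infty$. It is of type $F_\infty$ if $Q$ and all the $Q_\rho$ are, and it is torsion-free if $Q$ is.
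\item $H^n(G,RG)\cong H^{n-1}(V^\bullet(L;R))\otimes_{RQ}RG$ as right $RG$-modules, for all $n$.
\end{enumerate}
\end{prop}
\begin{proof}
(1): A $k$-cell of $Z_L$ is specified by a simplex $\rho$ and a positive-dimensional cell of $W$ for each vertex of $\rho$, the dimensions adding up to $k$. In particular $|\rho|\leq k$, so there are finitely many $Q$-orbits of $k$-cells. Since the action on $L$ is rigid, so is the action on $Z_L$, and the stabiliser of such a cell is $Q_\rho$. As $Q$ fixes the vertex of $Z_L$, the group $G$ acts on the contractible universal cover. The stabiliser of a lifted cell maps isomorphically onto $Q_\rho$, so Lemma~\ref{lem:brown} applies. An extension of torsion-free groups is torsion-free.

(2): The group $G$ acts rigidly on $\Omega_L$. The stabiliser of the cube $[\sigma,\rho]$ is $F^\sigma\times Q_\rho$. It is trivial if $\sigma=\emptyset$ and $\rho$ is visible, and is otherwise invisible by Lemma~\ref{lem:invisible}. Let $\Omega'$ be the subcomplex of cubes with non-trivial stabiliser. There is a spectral sequence~\cite[VII.7]{Bro82}
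\[E_1^{p,q}=\prod_cH^q(G_c,RG)\Longrightarrow H_G^{p+q}(\Omega';RG),\]
where $c$ ranges over representatives of the orbits of $p$-cubes of $\Omega'$. Every term vanishes by Lemma~\ref{lem:invisible}. As $\Omega_L$ is contractible and $G$ acts freely on the remaining cubes, we obtain
\[H^*(G,RG)\cong H_G^*(\Omega_L,\Omega';RG)\cong H^*\bigl(\Hom_G(C_\bullet(\Omega_L,\Omega'),RG)\bigr).\]
The facets of $[\emptyset,\rho]$ are $[\emptyset,\rho\setminus\{v\}]$ and $[\{v\},\rho]$ for $v\in\rho$, and those of the second kind lie in $\Omega'$. With suitable orientations, it follows that
\[C_\bullet(\Omega_L,\Omega')\cong\bbZ G\otimes_{\bbZ Q}C_{\bullet-1}(L,L').\]
Hence the cochain complex above is $V^{\bullet-1}(L;R)\otimes_{RQ}RG$. Since $RG$ is free over $RQ$, the result follows.
\end{proof}

\section{A complex of intervals}\label{sec:intervals}
\emph{We describe an admissible action of $F$ with exactly one orbit of visible simplices in each dimension, and deduce Theorem~\ref{thm:B}.}
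\vspace{.3cm}

A \emph{chart} is a Thompson map $e$ from $[0,1]$ onto a dyadic interval. We write $|e|=e([0,1])$ and $|e|^\circ=e((0,1))$. The group $F$ acts on charts by postcomposition. Two charts $e,e'$ are \emph{disjoint} if $|e|^\circ\cap|e'|^\circ=\emptyset$. A \emph{subdivision} is a finite set of pairwise disjoint charts whose images cover $[0,1]$.

Let $E\subseteq[0,1]$ be a finite set of dyadic rationals containing $0$ and $1$. We call the intervals between consecutive points of $E$ its \emph{pieces}. A \emph{configuration} is a pair $(E,\sigma)$, where $\sigma$ is a set of pairwise disjoint charts whose images are pieces of $E$.

\begin{lem}\label{lem:config}
The action of $F$ on configurations has the following properties:
\begin{enumerate}
\item For each $N$, there are finitely many orbits of configurations with $|E|\leq N$.
\item The stabiliser of $(E,\sigma)$ fixes $E$ and $\sigma$ pointwise and is isomorphic to $F^{|E|-1-|\sigma|}$. It is trivial if and only if $\sigma$ is a subdivision.
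\item For each $m\geq1$, the subdivisions of cardinality $m$ form a single free orbit.
\end{enumerate}
\end{lem}
\begin{proof}
Number the pieces from left to right. Suppose two configurations have the same number of pieces, and that their charts occupy pieces with the same numbers. Define $f\in F$ piece by piece. On a piece occupied by a chart $e$, use $e'e^{-1}$, where $e'$ is the corresponding chart of the second configuration. On an unoccupied piece, use any Thompson map onto the corresponding piece. Then $f$ carries the first configuration to the second. This proves (1) and the transitivity in (3).

An element stabilising $(E,\sigma)$ is increasing, so it preserves each piece and fixes each chart in $\sigma$. It is therefore the identity on each occupied piece, while on each unoccupied piece it may be any Thompson map of that piece to itself. This proves (2) and the freeness in (3).
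\end{proof}

\begin{thm}\label{thm:explicit}
Let $L_0$ be the flag complex whose vertices are the charts, two being adjacent when they are disjoint. Then $G=F^{L_0}\rtimes F$ is torsion-free and of type $F_\infty$, and $H^n(G,RG)\cong RG$ for every $n\geq1$.
\end{thm}
\begin{proof}
A simplex $\sigma$ determines a configuration in which $E$ consists of $0$, $1$ and the endpoints of the images of its charts. By Lemma~\ref{lem:config}, the action is admissible, its stabilisers are powers of $F$, and the visible simplices are the subdivisions. Thus $V^{n-1}(L_0;R)\cong RF$ for each $n\geq1$. No proper subset of a subdivision is a subdivision, so the differentials vanish. Now apply Proposition~\ref{prop:wreath}.
\end{proof}

\section{Prescribing the degrees}\label{sec:degrees}
\emph{We enlarge $L_0$ so that the link of a subdivision of cardinality $m$ tests whether a certain word is trivial in an auxiliary group. This yields Theorem~\ref{thm:A}.}
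\vspace{.3cm}

\subsection{The auxiliary group}
\begin{prop}\label{prop:aux}
Let $T$ be a set of positive integers. There exist a torsion-free invisible group $K$ and elements $a_1,\dots,a_\ell\in K$, with $\ell\geq2$, such that for every $m\geq1$,
\[w_m\coloneqq a_1^m\cdots a_\ell^m\text{ is trivial if and only if }m\in T.\]
If $T$ is decidable, then $K$ can be chosen to be of type $F_\infty$.
\end{prop}
\begin{proof}
Taking a direct product with $F$ makes a group of type $FP_\infty$ invisible, so it suffices to arrange the other conditions with $K$ of type $FP_\infty$.

Let $M$ be a finite flag complex that is acyclic and aspherical but not simply connected, such as a flag triangulation of the presentation complex of Higman's group. For each $U\subseteq\bbZ$ containing $0$, Leary~\cite{Lea} constructs a group $G_M(U)$ of type $FP$, generated by the directed edges of $M$. He shows that if $(a_1,\dots,a_\ell)$ is an edge loop that is not null-homotopic, then $a_1^m\cdots a_\ell^m=1$ in $G_M(U)$ if and only if $m\in U$. Groups of type $FP$ are torsion-free, so we may take $U=T\cup\{0\}$.

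If $T$ is decidable, consider instead the presentation $\langle a_1,\dots,a_{13}\mid w_m\ (m\in T)\rangle$. The family of all the words $w_m$, for $m\geq1$, satisfies $C'(1/6)$. Indeed, a piece of $w_m$ meets at most two syllables, and so has length at most $2m<13m/6$. No $w_m$ is a proper power. Hence the presentation complex is aspherical, and $w_m\neq1$ for $m\notin T$ by Greendlinger's lemma; see~\cite{LS}. Sapir~\cite{Sap} proved that every finitely generated group with an aspherical recursive presentation embeds in a group with a finite aspherical presentation. Such an overgroup is torsion-free and of type $F_\infty$.
\end{proof}

Fix $T$, $K$ and $a_1,\dots,a_\ell$ as in Proposition~\ref{prop:aux}, and set $Q=F\times K$.

\subsection{A bundle over a graph}
We define a directed graph $J$. Its vertices are the triples $(p,i,k)$, where $p\in[0,1)$ is dyadic, $i\in\{1,\dots,\ell\}$ and $k\in K$. We adopt the convention that $(1,i,k)$ denotes $(0,i+1,k)$, reading $i+1$ modulo $\ell$. For each dyadic interval $[p,q]$ and each $i$ and $k$, there is an edge
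\[([p,q],i,k)\quad\text{from}\quad(p,i,k)\quad\text{to}\quad(q,i,ka_i).\]
This edge is \emph{twisted} if $q=1$ and $i=\ell$. The \emph{position} of a vertex or edge is the set $\{p\}$ or $[p,q]$ respectively, and its \emph{label} is $k$. No edge is a loop, since $\ell\geq2$. The group $Q$ acts on $J$, with $F$ acting on positions and $K$ acting on labels by left multiplication. This action preserves the set of twisted edges.

Let $\Theta$ be the join of a set of two points and a set of three points, and let $B$ be the cone on $\Theta$. Let $\phi$ be the automorphism of $(B,\Theta)$ that permutes each of the two sets cyclically.

\begin{lem}\label{lem:fibre}
$H^j(B,\Theta;R)$ is $R^2$ for $j=2$ and is zero otherwise. Moreover, $1-\phi^*$ is invertible on it.
\end{lem}
\begin{proof}
We have $H^j(B,\Theta;R)\cong\widetilde H^{j-1}(\Theta;R)$, and $\widetilde H^1(\Theta;R)$ is the tensor product of the reduced zeroth cohomology of the two finite sets. On the first factor $\phi^*$ acts as $-1$, and on the second as an operator $\omega$ satisfying $\omega^2+\omega+1=0$. Thus $\phi^*=-\omega$, and so $\phi^*(1-\phi^*)=1$.
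\end{proof}

We build a cell complex $Y$ from a copy of $B$ for each vertex of $J$ and a copy of $B\times[0,1]$ for each edge. The ends of the latter are attached by the identity, except that the terminal end over a twisted edge is attached by $\phi$. Since $J$ has no loops, $Y$ is a regular CW complex. Let $Y'\subseteq Y$ be the subcomplex obtained by using $\Theta$ in place of $B$. The action of $Q$ on $J$ lifts to $(Y,Y')$, leaving the $B$-coordinate unchanged. Each open cell $y$ of $Y$ lies over a unique vertex or open edge of $J$, whose position we denote by $|y|$.

Let $\sigma$ be a subdivision. Let $J_\sigma\subseteq J$ be the subgraph formed by the edges with position $|e|$ for some $e\in\sigma$, and let $(Y_\sigma,Y'_\sigma)$ be the part of $(Y,Y')$ lying over $J_\sigma$.

\begin{lem}\label{lem:test}
Let $\sigma$ be a subdivision of cardinality $m$. Then $Y_\sigma$ is locally finite, and:
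\begin{enumerate}
\item if $m\in T$, then $H_c^*(Y_\sigma,Y'_\sigma;R)=0$;
\item if $m\notin T$, then $H_c^*(Y_\sigma,Y'_\sigma;R)$ is concentrated in degree $3$, where it is a non-zero free $R$-module of countable rank.
\end{enumerate}
\end{lem}
\begin{proof}
Each vertex of $J_\sigma$ has exactly one incoming and one outgoing edge, so $Y_\sigma$ is locally finite and each component of $J_\sigma$ is a circle or a line. Starting from $(0,i,k)$ and following $m$ edges leads to $(0,i+1,ka_i^m)$. Thus following $\ell m$ edges from $(0,1,k)$ leads to $(0,1,kw_m)$, crosses exactly one twisted edge, and passes no intermediate vertex of the form $(0,1,k')$.

If $m\in T$, then $w_m=1$. Every component of $J_\sigma$ is then a circle with one twisted edge, over which lies the mapping torus of $\phi$ on $(B,\Theta)$. The relative cohomology of this compact pair vanishes by the Wang sequence and Lemma~\ref{lem:fibre}.

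If $m\notin T$, then $w_m$ has infinite order and every component is a line. Over it lies a copy of $(B,\Theta)\times\bbR$, whose compactly supported cohomology is $R^2$ in degree $3$ and zero otherwise.
\end{proof}

\subsection{The flag complex}
Let $L$ be the flag complex whose vertices are the charts, the cells of $Y$, and one further vertex $*$. Adjacency is defined as follows:
\begin{itemize}
\item two charts are adjacent if they are disjoint;
\item two cells are adjacent if one is a proper face of the other;
\item a chart $e$ and a cell $y$ are adjacent if $|y|=|e|$ or $|y|\cap|e|^\circ=\emptyset$;
\item the vertex $*$ is adjacent to every chart and to every cell of $Y'$.
\end{itemize}
The group $Q$ acts on $L$. It fixes $*$, and the factor $K$ acts trivially on charts.

\begin{lem}\label{lem:admissible}
The action of $Q$ on $L$ is admissible, and every stabiliser is of the form $F^d$ or $F^d\times K$. A simplex is visible if and only if its charts form a subdivision and it contains at least one cell of $Y$.
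\end{lem}
\begin{proof}
A simplex $\rho$ consists of a set $\sigma$ of pairwise disjoint charts, a possibly empty chain of cells, and possibly $*$. If there are no cells, then Lemma~\ref{lem:config} gives finitely many orbits in each dimension. It also shows that the stabiliser is $F^d\times K$ and fixes $\rho$ pointwise. This group is invisible for every $d\geq0$, since $K$ is.

Now suppose the chain is non-empty. Let $y$ be its largest cell, lying over the vertex or edge $c$ of $J$. Let $E$ consist of $0$, $1$, and the endpoints of $|y|$ and of each $|e|$ with $e\in\sigma$. The adjacency rules ensure that no point of $E$ lies in any $|e|^\circ$. Hence $(E,\sigma)$ is a configuration, and $|E|\leq2|\sigma|+4$. Only finitely many simplices give rise to a given configuration and a given label of $c$. We can use $K$ to make the label trivial, so Lemma~\ref{lem:config} gives finitely many orbits in each dimension.

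If $(f,k)\in Q$ stabilises $\rho$, then it preserves $\sigma$, $y$ and $c$. Thus $k=1$ and $f$ stabilises $(E,\sigma)$. Conversely, any such $f$ fixes $\sigma$ pointwise and fixes $c$, so it fixes $y$ and all of its faces. The stabiliser of $\rho$ therefore fixes $\rho$ pointwise and is the stabiliser of $(E,\sigma)$ in $F$. The result follows from Lemma~\ref{lem:config}.
\end{proof}

\begin{prop}\label{prop:high}
Let $G_T=F^L\rtimes Q$. Then $G_T$ is torsion-free and of type $FP_\infty$, and is of type $F_\infty$ if $K$ is. If $n\geq5$ and $n-4\notin T$, then $H^n(G_T,RG_T)$ is a free $R$-module of countably infinite rank. For all other $n$ it is zero.
\end{prop}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:admissible} and Proposition~\ref{prop:wreath}. No chart can be added to a subdivision, so $V^\bullet(L;R)$ is a direct sum of subcomplexes $V_\sigma^\bullet$, one for each subdivision $\sigma$. Fix $\sigma$, of cardinality $m$.

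A cell $y$ is adjacent to every chart of $\sigma$ exactly when $|y|$ is either the image of one of these charts or an endpoint of one. Equivalently, $y$ is a cell of $Y_\sigma$. The link of $\sigma$ is therefore the barycentric subdivision of $Y_\sigma$, together with a cone on $Y'_\sigma$ with apex $*$. By Lemma~\ref{lem:admissible}, the visible simplices containing $\sigma$ are the $\sigma\cup\nu$, where $\nu$ is a simplex of this link other than $\emptyset$ and $\{*\}$.

Since $\dim(\sigma\cup\nu)=m+\dim\nu$, the complex $V_\sigma^{\bullet+m}$ is, up to the sign of its differential, the complex of finitely supported cochains on the link relative to $*$. This complex is the shifted mapping cone of the restriction map $C_c^\bullet(Y_\sigma;R)\to C_c^\bullet(Y'_\sigma;R)$, computed on barycentric subdivisions. Consequently
\[H^j(V_\sigma^\bullet)\cong H_c^{j-m}(Y_\sigma,Y'_\sigma;R).\]
By Lemma~\ref{lem:test}, this vanishes unless $m\notin T$ and $j=m+3$, in which case it is non-zero and free of countable rank. There are countably infinitely many subdivisions of each cardinality $m\geq1$, and $G_T$ is countable. Proposition~\ref{prop:wreath}, with $n=j+1$, completes the proof.
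\end{proof}

\begin{thm}\label{thm:degrees}
For every set $S$ of positive integers, there is a group $G$ as in Theorem~\ref{thm:A}.
\end{thm}
\begin{proof}
Set $T=\{m\geq1\mid m+4\notin S\}$, which is decidable if $S$ is. By Propositions~\ref{prop:aux} and~\ref{prop:high}, the group $G_T$ has the required properties for the set $S\setminus\{1,2,3,4\}$.

For $d\geq1$, let $L_d$ be the join of $d$ copies of the discrete set $F$, and let $F^d$ act on it by left multiplication in each factor. There are finitely many orbits of simplices, and a simplex with $j$ vertices has stabiliser $F^{d-j}$. The action is thus admissible, and the visible simplices form a single orbit of dimension $d-1$. By Proposition~\ref{prop:wreath}, the group $A_d=F^{L_d}\rtimes F^d$ is torsion-free and of type $F_\infty$, and $H^n(A_d,RA_d)$ is $RA_d$ for $n=d$ and zero otherwise.

Each of these groups contains a copy of $F$. Starting from $G_T$, amalgamate $A_d$ along a copy of $F$ for each $d\in S\cap\{1,2,3,4\}$ in turn. The resulting group is torsion-free. It has the required finiteness property by Lemma~\ref{lem:brown}, applied to Bass--Serre trees, and the required cohomology by Lemma~\ref{lem:invisible}.
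\end{proof}

\section{Coarsely homogeneous spaces}\label{sec:spaces}
\emph{We show that the hypotheses of Theorem~\ref{thm:C} force coarse uniform acyclicity. The duality map is built one degree at a time, lowering the Rips scale at each of finitely many steps.}
\vspace{.3cm}

Let $X$ be a coarsely homogeneous metric space with finite balls. We use the notation of Section~\ref{sec:coarse}. Fix $x_0\in X$, set $A=\Upsilon(0)$, and for each $x\in X$ choose maps $f_x$ and $g_x$ as in the definition of coarse homogeneity, with $f_x(x_0)=x$. These induce cochain maps $f_x^\#,g_x^\#:C^\bullet(\Upsilon(r))\to C^\bullet(r)$. The triangle inequality gives
\begin{equation}\label{eqn:balls}
f_x^{-1}(N_D(x))\subseteq N_{\Upsilon(D)+2A}(x_0)\quad\text{and}\quad g_x^{-1}(N_D(x_0))\subseteq N_{\Upsilon(D)+A}(x).
\end{equation}

\begin{lem}\label{lem:primitive}
For each $s$ there is an $s^+\geq s$ such that for all $k$ and $D$, there is a $D'$ with the following property. If $x\in X$ and $\beta\in C^k(s^+)$ is a coboundary lying in $N_D(x)$, then the restriction of $\beta$ to $C^k(s)$ is the coboundary of a cochain lying in $N_{D'}(x)$.
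\end{lem}
\begin{proof}
Set $t=\Upsilon(s)$ and $s^+=\max(\Upsilon(t),s+2A)$. By (\ref{eqn:balls}), $f_x^\#\beta\in C^k(t)$ is a coboundary lying in a ball about $x_0$ whose radius depends only on $D$. Such coboundaries form a finite-dimensional space. Hence $f_x^\#\beta=\delta\gamma$ for some $\gamma$ lying in $N_{D_1}(x_0)$, where $D_1$ is independent of $x$ and $\beta$.

The prism operator $h:C_\bullet(s)\to C_{\bullet+1}(s+2A)$ satisfies $\partial h+h\partial=(f_xg_x)_\#-\id$. Thus in $C^k(s)$ we have
\[\beta=g_x^\#f_x^\#\beta-\delta(\beta\circ h)=\delta(g_x^\#\gamma-\beta\circ h).\]
The cochain $g_x^\#\gamma$ lies in $N_{\Upsilon(D_1)+A}(x)$, and $\beta\circ h$ lies in $N_{D+A}(x)$.
\end{proof}

\begin{thm}\label{thm:spaces}
Let $n\geq1$ and let $X$ be a proper coarsely homogeneous metric space. Suppose $\coarse^k(X;\bbF)=0$ for $k<n$ and $0<\dim\coarse^n(X;\bbF)<\infty$. Then $\dim\coarse^n(X;\bbF)=1$ and $X$ is a coarse $PD_n^\bbF$ space.
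\end{thm}
\begin{proof}
We may assume that balls are finite. By Theorem~\ref{thm:margolis}, it suffices to show that $X$ is coarsely uniformly $(n-1)$-acyclic over $\bbF$.

\textbf{Step 1: A class that can be represented near every point.}\\
For $k<n$, the sequences (\ref{eqn:milnor}) show that $\varprojlim H^k(r)=0$ and that $\varprojlim^1H^k(r)$ is finite-dimensional. By Gray's lemma, the system $H^k(r)$ is Mittag-Leffler. Since its limit is zero, for every $s$ the map $H^k(r)\to H^k(s)$ is zero for large $r$. It also follows that $\coarse^n(X;\bbF)=\varprojlim H^n(r)$.

Fix a non-zero class $\alpha\in\coarse^n(X;\bbF)$ and a scale $j$ at which its image in $H^n(j)$ is non-zero. Choose a linear map $\tau:C^n(j)\to\bbF$ that vanishes on coboundaries and takes the value $1$ on representatives of $\alpha$.

Choose cocycles $\beta_1,\dots,\beta_d\in\varprojlim C^n(r)$ representing a basis of $\coarse^n(X;\bbF)$. As $g_x$ is a coarse equivalence, the cocycles $g_x^\#\beta_i$ also represent a basis. Thus $\alpha$ is represented by a linear combination $\alpha_x$ of them. By (\ref{eqn:balls}), the restriction of $\alpha_x$ to any fixed scale lies in a ball about $x$ whose radius is independent of $x$.

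\textbf{Step 2: A duality map at scale $j$.}\\
Set $t_{n+1}=j$. For $k=n,\dots,0$ in turn, choose $t_k\geq t_{k+1}^+$ such that $H^i(t_k)\to H^i(t_{k+1}^+)$ is zero for all $i<n$. Call a linear map on $C_k(\infty)$ \emph{controlled} if for each $r$ there is a $D$ such that the image of every tuple $(y_0,\dots,y_k)$ of diameter at most $r$ lies in $N_D(y_0)$. For $0\leq k\leq n+1$, we construct controlled maps
\[\Phi_k:C_k(\infty)\to C^{n-k}(t_k)\]
such that $\delta\Phi_{k+1}=\Phi_k\partial$ after restriction to scale $t_{k+1}$. Here $C^{-1}(t_{n+1})=0$.

Let $\Phi_0(x)$ be the restriction of $\alpha_x$. Suppose $\Phi_k$ has been defined, where $k\leq n$, and let $y=(y_0,\dots,y_{k+1})$. If $k=0$, then $\Phi_0\partial y=\alpha_{y_1}-\alpha_{y_0}$ is a coboundary. If $k>0$, then $\Phi_k\partial y$ is a cocycle of degree less than $n$. In either case its restriction to scale $t_{k+1}^+$ is a coboundary. It lies in a ball about $y_0$ whose radius is bounded in terms of the diameter of $y$. We let $\Phi_{k+1}(y)$ be the primitive supplied by Lemma~\ref{lem:primitive}, so that $\Phi_{k+1}$ is controlled. Finally, we restrict every $\Phi_k$ to scale $j$.

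\textbf{Step 3: Uniform acyclicity.}\\
For $0\leq k\leq n$ and $\beta\in C^{n-k}(j)$, define
\[\tau\frown\beta\coloneqq\sum_y\tau(1_y)\,\beta(y_k,\dots,y_n)\,(y_0,\dots,y_k)\in C_k(j),\]
where $y=(y_0,\dots,y_n)$ ranges over tuples of diameter at most $j$ and $1_y$ is the indicator cochain. The sum is finite because balls are finite. For $k\geq1$ and $\xi\in C^{k-1}(j)$, the vanishing of $\tau$ on $\delta(\xi\smile\beta)$ gives $\tau(\delta\xi\smile\beta)=(-1)^k\tau(\xi\smile\delta\beta)$. Hence $\partial(\tau\frown\beta)=(-1)^k\tau\frown\delta\beta$.

Set $\Psi_k(y)=(-1)^{k(k+1)/2}\,\tau\frown\Phi_k(y)$ for $k\leq n$, and $\Psi_k=0$ for $k>n$. Since $\Phi_n\partial=0$ at scale $j$, this defines a controlled chain map
\[\Psi:C_\bullet(\infty)\to C_\bullet(j).\]
It preserves the augmentation, because $\tau(\alpha_x)=1$.

Write $x*(y_0,\dots,y_k)=(x,y_0,\dots,y_k)$, so that $\partial(x*z)=z$ for every reduced cycle $z$. The recursion $h(y)=y_0*(y-\Psi y-h\partial y)$ defines controlled maps satisfying $\partial h+h\partial=\id-\Psi$. If $z\in C_k(i)$ is a reduced cycle lying in $N_r(x)$, then
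\[z=\partial\bigl(hz+\Psi(x*z)\bigr).\]
The tuples in $hz$ have diameter bounded in terms of $i$ and $k$, and those in $\Psi(x*z)$ have diameter at most $j$. Neither bound depends on $r$ or $x$. Both chains lie in a ball about $x$ whose radius depends only on $i$, $k$ and $r$. Thus $X$ is coarsely uniformly $(n-1)$-acyclic over $\bbF$.
\end{proof}

\section{Free resolutions}\label{sec:free}
\emph{We prove Theorem~\ref{thm:D} by observing that the Eilenberg swindle preserves finite height.}
\vspace{.3cm}

We use the terminology of~\cite[\S\S3--6]{Mar}. Each basis element of a free $R$-module over $X$ has a position in $X$ and a level in a filtration. Finite height bounds the levels, but places no restriction on the number of basis elements at a point. By~\cite[Proposition 6.7]{Mar}, an augmented $R$-chain complex of free modules over $X$ is a free $R$-resolution precisely when it is exact, its boundary maps have uniform preimages, and it has $0$-chains of augmentation $1$ and bounded level uniformly close to every point.

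\begin{thm}\label{thm:free}
If $X$ is coarsely uniformly $(n-1)$-acyclic over $R$ and $\ccd_R(X)\leq n$, then $X$ has an $n$-dimensional free $R$-resolution of finite height.
\end{thm}
\begin{proof}
If $n=0$, then $X$ is bounded by~\cite[Proposition 8.10]{Mar}, and a free module of rank one suffices. Assume $n\geq1$. By~\cite[Proposition 9.3]{Mar}, there is a free $R$-resolution $\bC_\bullet$ with $\bC_k$ of finite height for $k\leq n$. By~\cite[Proposition 8.2]{Mar}, there is a finite displacement retraction $\pi$ of $\bC_n$ onto $\ker(\partial:\bC_n\to\bC_{n-1})$.

Let $\bE$ be the direct sum of countably many copies of $\bC_n$, with each basis element keeping its position and level. Then $\bE$ is free of finite height. Set $\bD_n=\bE$, $\bD_{n-1}=\bC_{n-1}\oplus\bE$, and $\bD_k=\bC_k$ for $k<n-1$. Extend the boundary map on $\bC_{n-1}$, or the augmentation if $n=1$, by zero on $\bE$. Define $\partial':\bD_n\to\bD_{n-1}$ by
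\[\partial'(c_0,c_1,\dots)=\bigl(\partial c_0;\ \pi c_0+(1-\pi)c_1,\ \pi c_1+(1-\pi)c_2,\ \dots\bigr).\]
This has finite displacement, and its image consists of reduced cycles. If $\partial'(c_0,c_1,\dots)=0$, then $\pi c_i=0$ for $i\geq0$ and $(1-\pi)c_i=0$ for $i\geq1$. Also $c_0=\pi c_0$, because $\partial c_0=0$. Thus $\partial'$ is injective.

Let $(z;e_0,e_1,\dots)\in\bD_{n-1}$ be a reduced cycle. Use the uniform preimage property of $\bC_\bullet$ to choose $c$ with $\partial c=z$, and set
\[c_0=(1-\pi)c+\pi e_0,\qquad c_i=(1-\pi)e_{i-1}+\pi e_i\quad(i\geq1).\]
Then $\partial'(c_0,c_1,\dots)=(z;e_0,e_1,\dots)$. Hence $\bD_\bullet$ is exact and, since $\pi$ has finite displacement, $\partial'$ has uniform preimages. The remaining conditions are inherited from $\bC_\bullet$.
\end{proof}

\end{document}
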